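\documentclass[a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\RHom}{\mathrm{RHom}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
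\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hrt}{\heartsuit}
\newcommand{\ZZ}{\mathbb{Z}}

\title{D\'evissage in Hermitian $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Quillen's d\'evissage theorem holds in Hermitian $K$-theory for every duality of finite amplitude. The duality need not preserve the heart of the $t$-structure, and $2$ need not be invertible. Consequences include Gysin sequences for noncommutative regular rings and the Hermitian form of Quillen's theorem on filtered rings.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal{B}$ be a full subcategory of an abelian category $\cA$, closed under finite sums and subquotients. In the 1970s, Quillen \cite{Q} showed that $K(\mathcal{B})\to K(\cA)$ is an equivalence if every object of $\cA$ has a finite filtration with quotients in $\mathcal{B}$. By Barwick's theorem of the heart \cite{Ba}, this d\'evissage theorem extends to stable $\infty$-categories with bounded $t$-structures.

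Our goal is the corresponding theorem for Hermitian $K$-theory. The difficulty is that most dualities exist only on the derived level. The functor $\RHom_R(-,R)$ does not send modules to modules, so a symmetric form on a complex induces no form on its cohomology, and one cannot pass to the heart. We ask only that the duality have \emph{finite amplitude}, meaning that it sends the heart into a bounded range of degrees.

\begin{theo}\label{theo:main}
Let $F\colon \cC\to\cD$ be a duality preserving exact functor between small stable $\infty$-categories with duality. Suppose that $\cC$ and $\cD$ carry bounded $t$-structures such that
\begin{enumerate}
\item $F$ is $t$-exact, and $\cC^\hrt\to\cD^\hrt$ is fully faithful;
\item every object of $\cD^\hrt$ has a finite filtration with quotients in $F(\cC^\hrt)$;
\item the duality of $\cC$ has finite amplitude.
\end{enumerate}
Then, for every $i\in\ZZ$, the functor $F$ induces an isomorphism $W^i(\cC)\cong W^i(\cD)$ and a stable equivalence of spectra
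\[ \GW^{[i]}(\cC)\xrightarrow{\ \simeq\ }\GW^{[i]}(\cD). \]
\end{theo}

Call a ring \emph{regular} if it is left coherent and its finitely presented left modules have uniformly bounded projective dimension.

\begin{corollary}\label{cor:main}
The following statements hold for all $i\in\ZZ$.
\begin{enumerate}
\item[\textnormal{(a)}] Let $R$ be a ring with involution, and let $t$ be a central non-zero-divisor fixed by the involution. If $R$ and $R/t$ are regular, there is a homotopy fibration sequence
\[ \GW^{[i-1]}(R/t)\longrightarrow \GW^{[i]}(R)\longrightarrow \GW^{[i]}(R[t^{-1}]). \]
\item[\textnormal{(b)}] Let $A$ be a ring with involution, with an exhaustive ring filtration $A_0\subset A_1\subset\cdots$ preserved by the involution. If $\gr A$ is Noetherian of finite global dimension, then $\GW^{[i]}(A_0)\simeq\GW^{[i]}(A)$.
\item[\textnormal{(c)}] Let $X$ be a Noetherian algebraic stack with a dualizing complex $\omega$, and let $\iota\colon Z\to X$ be a closed immersion. Then
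\[ \GW^{[i]}(D^b_{\mathrm{coh}}(Z),\iota^!\omega)\simeq \GW^{[i]}(D^b_{\mathrm{coh},Z}(X),\omega). \]
\end{enumerate}
\end{corollary}

Hermitian d\'evissage was known in two kinds of situations. When the duality preserves the heart, Witt groups are controlled by the theorem of Quebbemann, Scharlau and Schulte \cite{QSS}, together with the Hermitian theorem of the heart; see \cite[Proposition 2.14]{SW} and \cite[Section 1.3]{C3}. For schemes, one can reduce to local rings and modules of finite length. In this way Gille \cite{Gi} and Schlichting \cite[Section 9]{S} treated schemes with dualizing complexes when $2$ is invertible, following Balmer and Walter \cite{BW}. Without $\frac12$, Dedekind rings are treated in \cite{C3}, and regular Noetherian schemes of finite dimension by Calm\`es, Harpaz and Nardin \cite[Theorem 5.2.1]{CHN}. For noncommutative rings no such reduction is available in general. To our knowledge, the general problem has remained open, even for Witt groups with $2$ invertible.

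Statement (b) is the Hermitian form of \cite[Section 6, Theorem 7]{Q}. For polynomial extensions it is due to Karoubi \cite{Ka} when $2$ is invertible, and to \cite{CHN} in the commutative case. It now applies to enveloping algebras and Weyl algebras. For instance,
\[ \GW^{[i]}(U(\mathfrak g))\simeq \GW^{[i]}(k) \]
for every commutative regular Noetherian ring $k$ of finite dimension and every Lie algebra $\mathfrak g$ that is finitely generated projective over $k$, with the involution $x\mapsto -x$ on $\mathfrak g$. Statement (a) applies to $R=\ZZ[\pi]$ and $t$ a prime number, for every torsion-free polycyclic-by-finite group $\pi$.

The method comes from Xie's computation for quadrics \cite{X}: put a semi-orthogonal decomposition in a form that respects the duality, discard the components that the duality exchanges, and apply localization. Our categories need not have any semi-orthogonal decomposition, so we resolve them by categories that do. The gluing we use is the lax pullback of Land and Tamme \cite{LT}, of the same type as Auslander's construction. We measure a functor by the range in which it is bijective on Ext-groups, as Efimov does in $K$-theory \cite{Ef}, and we use an observation of Burklund and Levy \cite{BL} on $t$-structures. The new point is that this resolution is compatible with an arbitrary duality, and that it raises the range without raising the amplitude.

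\medskip
\noindent\textbf{Convention}. Hermitian $K$-theory means the theory attached to the symmetric Poincar\'e structure in \cite{C1,C2}. For dg categories containing $\frac12$, it agrees with the theory of \cite{S}, and $W^i$ is Balmer's Witt group; see \cite[Appendix B]{C2}. The choice of symmetric forms matters: the quadratic analogue of (b) fails for $\ZZ[x]$ by \cite{CR}.

\section{Setup}

All stable categories are small stable $\infty$-categories, and $\hom$ denotes the mapping spectrum. We use cohomological indexing. A spectrum $M$ lies \emph{in degrees $\geq n$} if $H^j(M):=\pi_{-j}M$ vanishes for $j<n$. The functor $(-)^{hC_2}$ preserves this property. Since $BC_2$ has finite skeleta, $(-)^{hC_2}$ also commutes with filtered colimits of spectra that all lie in degrees $\geq n$ for one fixed $n$.

\subsection{Categories with duality}

\begin{definition}
A \emph{duality} on a stable category $\cC$ is a symmetric bi-exact functor $B\colon\cC^\op\times\cC^\op\to\mathrm{Sp}$ of the form $B(x,y)=\hom(x,Dy)$, where $D\colon \cC^\op\to\cC$ is an equivalence. Put $Q(x)=B(x,x)^{hC_2}$.
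\begin{enumerate}
\item A \emph{symmetric space} is an object $x$ with a point of $\Omega^\infty Q(x)$ that induces an equivalence $x\to Dx$.
\item A \emph{form functor}, or duality preserving functor, is an exact functor $F$ with a symmetric transformation $B\to B\circ(F\times F)$ that induces an equivalence $FD\simeq DF$.
\item We write $\cC^{[i]}$ for $\cC$ with the duality $B[i]$, and $W^i(\cC)$ for the group of cobordism classes of symmetric spaces in $\cC^{[i]}$.
\end{enumerate}
\end{definition}

Limits of categories with duality are computed on underlying categories \cite[Section 7.2]{C1}. We quote the following from the Main Theorem and Sections 1.1, 2.4 and 4.4 of \cite{C2}.

\begin{theo}\label{theo:quoted}
Let $\cE$ be a stable category with duality.
\begin{enumerate}
\item There is a natural homotopy fibration $K(\cE)_{hC_2}\to\GW^{[i]}(\cE)\to L(\cE^{[i]})$, where $K$ is connective $K$-theory and $\pi_jL(\cE^{[i]})=W^{i-j}(\cE)$.
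\item \textnormal{(Surgery)} Let $X$ be a symmetric space and $T\to X$ a morphism with $\pi_0Q(T)=0$. Then $X\simeq DX\to DT$ factors through $X/T$, and $X_T:=\fib(X/T\to DT)$ is a symmetric space with the same Witt class as $X$.
\item \textnormal{(Localization)} Let $\cK\subset\cE$ be a thick subcategory stable under $D$. Then $\cE/\cK$ inherits a duality for which $p\colon\cE\to\cE/\cK$ is a form functor. If the canonical map from the left Kan extension $p_!Q_\cE$ to $Q_{\cE/\cK}$ is an equivalence, then $\GW^{[i]}$ and $L$ send $\cK\to\cE\to\cE/\cK$ to homotopy fibrations.
\end{enumerate}
\end{theo}

Lemma \ref{lem:loc} in the appendix checks the hypothesis of (3) in all the cases we need. We also use the formula
\begin{equation}\label{eq:verdier}
\hom_{\cE/\cK}(e,e')=\cone\Big(\colim_{k\to e'}\hom_\cE(e,k)\longrightarrow\hom_\cE(e,e')\Big),
\end{equation}
where the colimit runs over the filtered category $\cK_{/e'}$ \cite[Theorem I.3.3]{NS}.

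The arrow category $\Ar(\cC)=\mathrm{Fun}([1],\cC)$ has the duality $(x\to y)\mapsto(Dy\to Dx)$. Give $\cC\times\cC$ the duality $(x,y)\mapsto(Dy,Dx)$. Then
\[ \cC\xrightarrow{x\mapsto \id_x}\Ar(\cC),\qquad \Ar(\cC)\xrightarrow{\cone}\cC^{[1]},\qquad \Ar(\cC)\xrightarrow{(\text{source},\,\text{target})}\cC\times\cC \]
are form functors, natural in $\cC$ \cite[Section 2.4]{C1}.

\subsection{Bounded $t$-structures}

Let $\cC$ have a bounded $t$-structure. A duality has \emph{amplitude at most $d$} if $D(\cC^\hrt)\subset\cC^{[a,a+d]}$ for some integer $a$. In that case
\begin{equation}\label{eq:amp}
D(\cC^{\leq c})\subset\cC^{\geq a-c},\qquad D(\cC^{\geq c})\subset\cC^{\leq a+d-c}.
\end{equation}
Shifting the duality changes $a$ but not $d$. For an exact functor $F\colon\cC\to\cD$, put
\[ I_F(x,y)=\cone\big(\hom_\cC(x,y)\to\hom_\cD(Fx,Fy)\big). \]

\begin{definition}
Let $n\geq1$. A $t$-exact functor $F\colon\cC\to\cD$ between stable categories with bounded $t$-structures is an \emph{$n$-d\'evissage} if
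\begin{enumerate}
\item[(i)] $\cD^\hrt$ is the closure of $F(\cC^\hrt)$ under extensions, and
\item[(ii)] $I_F(x,y)$ lies in degrees $\geq n$ for all $x,y\in\cC^\hrt$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rmk:dev}
Condition (ii) says that $F$ is bijective on $\mathrm{Ext}^j$ for $j<n$ and injective on $\mathrm{Ext}^n$. An exact fully faithful functor of hearts is automatically injective on $\mathrm{Ext}^1$. So a $1$-d\'evissage is the same as a functor satisfying (1) and (2) of Theorem \ref{theo:main}.

An $n$-d\'evissage $F$ commutes with cohomology and kills no non-zero object of the heart. Hence it is conservative, and $x\in\cC^{[p,q]}$ if and only if $Fx\in\cD^{[p,q]}$. By induction on the number of cohomology objects,
\begin{equation}\label{eq:range}
I_F(x,y)\text{ lies in degrees }\geq n+q-p\quad\text{for }x\in\cC^{\leq p},\ y\in\cC^{\geq q}.
\end{equation}
If $F$ is a form functor and $D(\cC^\hrt)\subset\cC^{[a,a+d]}$, then $D(\cD^\hrt)\subset\cD^{[a,a+d]}$ by (i).
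\end{remark}

The next lemma is due to Burklund and Levy \cite{BL}. We include a proof.

\begin{lemma}\label{lem:BL}
Let $F\colon\cC\to\cD$ be an exact functor whose image generates $\cD$ under shifts and extensions. Suppose that $\cC$ has a bounded t-structure and that $F$ satisfies \textnormal{(ii)} for some $n\geq1$. Then $\cD$ has a bounded $t$-structure for which $F$ is an $n$-d\'evissage.
\end{lemma}

\begin{proof}
Let $\cA=F(\cC^\hrt)$ and let $\cH$ be its extension closure. Write $U*V$ for the class of objects $X$ in a triangle $u\to X\to v$ with $u\in U$ and $v\in V$. This operation is associative.

By (ii), negative Ext-groups between objects of $\cA$ vanish, and morphisms between them come from $\cC^\hrt$. The first fact shows that $\cA*\cA[j]$ consists of direct sums for $j\geq2$. The second shows that $\cA*\cA[1]\subset\cA[1]*\cA$, by taking kernels and cokernels in $\cC^\hrt$. So $\cA*\cA[j]\subset\cA[j]*\cA$ for all $j\geq1$.

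Every object of $\cD$ lies in some $\cA[j_1]*\dots*\cA[j_m]$, and we can now arrange that $j_1\geq\dots\geq j_m$. Let $\cD^{\leq0}$ and $\cD^{\geq0}$ be the extension closures of the $\cA[j]$ with $j\geq0$ and with $j\leq0$. There are no non-zero maps from $\cD^{\leq0}$ to $\cD^{\geq1}$, and every object lies in $\cD^{\leq-1}*\cH*\cD^{\geq1}$. Thus we have a bounded $t$-structure with heart $\cH$.
\end{proof}

\section{A semi-orthogonal resolution}\label{sec:res}

In this section $F\colon\cC\to\cD$ is a form functor and an $n$-d\'evissage, and the duality of $\cC$ has amplitude at most $d$.

\subsection{The glued category}

\begin{definition}
Let $\cE=\cE(F)$ be the category with duality
\[ \cE=\Ar(\cD)\times_{\cD\times\cD}(\cC\times\cC). \]
Its objects are triples $(x,y,f)$ with $x,y\in\cC$ and $f\colon Fx\to Fy$. The dual of $(x,y,f)$ is $(Dy,Dx,Df)$. Let $\Phi\colon\cE\to\cD^{[1]}$ be the form functor $(x,y,f)\mapsto\cone(f)$.
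\end{definition}

Mapping spectra are given by
\begin{equation}\label{eq:homE}
\hom_\cE\big((x,y,f),(x',y',f')\big)=\hom_\cC(x,x')\times_{\hom_\cD(Fx,Fy')}\hom_\cC(y,y').
\end{equation}
Since $F$ is $t$-exact, truncating $x$ and $y$ simultaneously defines a bounded $t$-structure on $\cE$. The duality has amplitude at most $d$ for it. For $x\in\cC$, put
\[ \alpha(x)=(x,0,0),\qquad \beta(x)=(0,x,0),\qquad \Delta(x)=(x,x,\id). \]

\begin{lemma}\label{lem:sod}
There is a semi-orthogonal decomposition $\cE=\langle\alpha(\cC),\beta(\cC)\rangle$ whose components are exchanged by the duality. Moreover, $W^i(\cE)=0$ for all $i$.
\end{lemma}

\begin{proof}
By \eqref{eq:homE}, the functors $\alpha$ and $\beta$ are fully faithful and $\hom(\beta y,\alpha x)=0$. Every $e=(x,y,f)$ sits in a triangle $\beta y\to e\to\alpha x$, and the dual of $\beta y$ is $\alpha(Dy)$.

Let $e$ be a symmetric space in $\cE^{[i]}$ and let $T=\beta y$. Then $B(T,T)=0$, so we may perform surgery on $T$. The result is the fibre of $\alpha x\to\alpha(Dy[i])$. This map is the first component of the form on $e$, hence an equivalence. So $e$ is Witt equivalent to $0$.
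\end{proof}

\subsection{The kernel}

Let $\cK=\cK(F)$ be the kernel of $\Phi$. It consists of the triples in which $f$ is an equivalence. It is thick and stable under the duality. It is also stable under truncation, because $F$ is $t$-exact, so it inherits a bounded $t$-structure.

\begin{lemma}\label{lem:kernel}
The form functor $\Delta\colon\cC\to\cK$ is an $(n+1)$-d\'evissage, and $\cK^\hrt=\Delta(\cC^\hrt)$.
\end{lemma}

\begin{proof}
If $(x,y,f)\in\cK^\hrt$, then $f$ comes from an isomorphism $x\to y$ in $\cC^\hrt$, so $(x,y,f)\simeq\Delta x$. By \eqref{eq:homE}, the first projection $\hom_\cE(\Delta x,\Delta y)\to\hom_\cC(x,y)$ has fibre $I_F(x,y)[-1]$, and $\Delta$ is a section of it. Hence $I_\Delta(x,y)\simeq I_F(x,y)[-1]$.
\end{proof}

\subsection{The quotient}

Define $\cC'=(\cE/\cK)^{[-1]}$. Since $\cE(\id_\cC)=\Ar(\cC)$, and the cone identifies $\Ar(\cC)/\cC$ with $\cC^{[1]}$, we obtain a diagram of form functors
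\begin{equation}\label{eq:ladder}
\vcenter{\xymatrix{ \cC\ar[r]\ar[d]_-{\Delta} & \Ar(\cC)\ar[r]^-{\cone}\ar[d] & \cC^{[1]}\ar[d]^-{F'} \\ \cK\ar[r] & \cE\ar[r] & \cC'^{[1]}. }}
\end{equation}
Here $F'y$ is the image of $\beta y$. The functor $\Phi$ induces a form functor $G\colon\cC'\to\cD$, and $GF'\simeq F$ as form functors.

\begin{proposition}\label{prop:step}
The factorization $\cC\xrightarrow{F'}\cC'\xrightarrow{G}\cD$ has the following properties.
\begin{enumerate}
\item Let $x,y\in\cC$. Every morphism $Fx\to Fy$ is, up to homotopy, the image under $G$ of a morphism $F'x\to F'y$. If $g\colon x\to y$ satisfies $Fg=0$, then $F'g=0$.
\item There is a bounded $t$-structure on $\cC'$ for which $F'$ and $G$ are $n$-d\'evissages. The duality of $\cC'$ has amplitude at most $d$.
\item If $\Delta\colon\cC\to\cK$ is surjective on all Witt groups, then so is $F'$.
\end{enumerate}
\end{proposition}

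\begin{proof}
(1) The triangle $\beta x\to\Delta x\to\alpha x$ gives a morphism $\delta\colon\alpha x[-1]\to\beta x$ that becomes invertible in $\cC'$. Consider the maps
\begin{equation}\label{eq:split}
\hom_\cE(\alpha x[-1],\beta y)\xrightarrow{\ u\ }\hom_{\cC'}(F'x,F'y)\xrightarrow{\ G\ }\hom_\cD(Fx,Fy),
\end{equation}
where $u$ is induced by the quotient functor and $\delta$. The composite is induced by $\Phi$. It is an equivalence: by \eqref{eq:homE} its source is the mapping spectrum from $(Fx[-1]\to0)$ to $(0\to Fy)$ in $\Ar(\cD)$, and $Y\mapsto(0\to Y)$ is right adjoint to the cone functor. This proves the first claim. The composite sends $\beta(g)\circ\delta$ to $Fg$, while $u(\beta(g)\circ\delta)=F'g$. This proves the second.

(2) Let $x,y,z\in\cC^\hrt$. By \eqref{eq:homE}, the spectra
\begin{equation}\label{eq:two}
\hom_\cE(\Delta z,\beta y)\simeq I_F(z,y)[-1],\qquad \hom_\cE(\alpha x,\Delta z)\simeq I_F(x,z)[-1]
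\end{equation}
lie in degrees $\geq n+1$. By \eqref{eq:verdier}, the fibre of $u$ is
\[ \fib(u)=\colim_{k\to\beta y}\hom_\cE(\alpha x[-1],k),\qquad k\in\cK. \]
Recall that $\cK^\hrt=\Delta(\cC^\hrt)$. The first formula in \eqref{eq:two} shows that every morphism from an object of $\cK^{\leq n}$ to $\beta y$ is zero. Hence every $k\to\beta y$ factors through $\tau^{\geq n+1}k$. The second formula shows that $\hom_\cE(\alpha x[-1],k)$ lies in degrees $\geq2n+1$ for $k\in\cK^{\geq n+1}$. The colimit is filtered, so $\fib(u)$ lies in degrees $\geq 2n+1$.

Since the composite \eqref{eq:split} is an equivalence, $I_G(F'x,F'y)\simeq\fib(u)[2]$. This spectrum lies in degrees $\geq2n-1$, and $2n-1\geq n$. The triangle
\[ I_{F'}(x,y)\longrightarrow I_F(x,y)\longrightarrow I_G(F'x,F'y) \]
now shows that $I_{F'}(x,y)$ lies in degrees $\geq n$.

The image of $F'$ generates $\cC'$, by Lemma \ref{lem:sod} and the invertibility of $\delta$. So Lemma \ref{lem:BL} gives a bounded $t$-structure on $\cC'$ for which $F'$ is an $n$-d\'evissage. Its heart is the extension closure of $F'(\cC^\hrt)$. Therefore $G$ is $t$-exact, it inherits (i) from $F$, and the estimate for $I_G$ extends from $F'(\cC^\hrt)$ to the whole heart. The claim on amplitude follows from Remark \ref{rmk:dev}.

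(3) By Lemma \ref{lem:loc}, both rows of \eqref{eq:ladder} give long exact sequences of Witt groups. The middle terms vanish by Lemma \ref{lem:sod}, applied to $\id_\cC$ and to $F$. The boundary maps therefore identify $F'\colon W^i(\cC)\to W^i(\cC')$ with $\Delta\colon W^i(\cC)\to W^i(\cK)$.
\end{proof}

\section{Lifting symmetric forms}

We keep the assumptions of Section \ref{sec:res}.

\subsection{Large range}

\begin{proposition}\label{prop:large}
If $n\geq d+3$, then $W^i(\cC)\to W^i(\cD)$ is surjective for all $i$.
\end{proposition}

\begin{proof}
After shifting the dualities we may take $i=0$. Replacing both hearts by their $m$-th shifts changes the integer $a$ of \eqref{eq:amp} by $2m$, so we may assume that $a\in\{0,1\}$. By Lemma \ref{lem:trunc}, every class in $W^0(\cD)$ is then represented by a symmetric space $(X,q)$ with $X\in\cD^{[0,d+1]}$.

For $x',x''\in\cC^{[0,d+1]}$, the spectrum $I_F(x'',x')$ lies in degrees $\geq n-d-1\geq2$ by \eqref{eq:range}. So every extension of $Fx''$ by $Fx'$ lifts to $\cC^{[0,d+1]}$. Since $X$ is an iterated extension of objects $Fz[-j]$ with $z\in\cC^\hrt$ and $0\leq j\leq d+1$, we get $X\simeq Fx$ for some $x\in\cC^{[0,d+1]}$.

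As $F(Dx)\simeq DX\simeq X$, we also have $Dx\in\cC^{[0,d+1]}$. The cone of $Q_\cC(x)\to Q_\cD(Fx)$ is $I_F(x,Dx)^{hC_2}$, which therefore lies in degrees $\geq2$. Thus $q$ lifts to $\pi_0Q_\cC(x)$. The lift is non-degenerate because $F$ is conservative.
\end{proof}

\subsection{The tower}

Put $\cC_0=\cC$ and $G_0=F$. Given $G_j\colon\cC_j\to\cD$, apply Proposition \ref{prop:step} to factor it as $\cC_j\to\cC_{j+1}\xrightarrow{G_{j+1}}\cD$. This yields a tower of form functors
\begin{equation}\label{eq:tower}
\cC=\cC_0\longrightarrow\cC_1\longrightarrow\cC_2\longrightarrow\cdots\longrightarrow\cD.
\end{equation}
The functors $G_j$ and $\cC_j\to\cC_{j+1}$ are $n$-d\'evissages, and all the dualities have amplitude at most $d$.

\begin{proposition}\label{prop:tower}
Every symmetric space in $\cD^{[i]}$ is the image of a symmetric space in $\cC_l^{[i]}$ for some $l$.
\end{proposition}

\begin{proof}
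For $x\in\cC_j$ and $l\geq j$, let $x_l$ be the image of $x$ in $\cC_l$. Proposition \ref{prop:step}(1), applied to all shifts of $y$, shows that
\begin{equation}\label{eq:colim}
\colim_l\hom_{\cC_l}(x_l,y_l)\longrightarrow\hom_\cD(G_jx,G_jy)
\end{equation}
is an equivalence for all $x,y\in\cC_j$. In particular the objects of the form $G_jx$, for varying $j$, are closed under cones. They include $F(\cC)$, so they exhaust $\cD$.

Let $(X,q)$ be a symmetric space, with $X\simeq G_jx$. We again take $i=0$. Choose $c$ with $x\in\cC_j^{\leq c}$ and $Dx\in\cC_j^{\geq-c}$. The transition functors are $t$-exact and preserve the dualities, so all the spectra $B(x_l,x_l)=\hom(x_l,(Dx)_l)$ lie in degrees $\geq-2c$. Homotopy fixed points thus commute with their colimit, and \eqref{eq:colim} gives
\[ \colim_lQ_{\cC_l}(x_l)\simeq Q_\cD(X). \]
Hence $q$ lifts to some $x_l$. The lift is non-degenerate because $G_l$ is conservative.
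\end{proof}

\section{Proof of Theorem \ref{theo:main}}

\subsection{Outline}
The resolution of Section \ref{sec:res} replaces an $n$-d\'evissage by a sequence of $(n+1)$-d\'evissages of the same amplitude. After finitely many rounds, forms can be lifted directly. The argument is arranged as follows.
\begin{enumerate}
\item Surjectivity on Witt groups is Theorem \ref{theo:surj}.
\item Injectivity is deduced from surjectivity for an auxiliary functor in Theorem \ref{theo:iso}.
\item The passage to $\GW$ is made in Section \ref{sub:GW}.
\item Corollary \ref{cor:main} is proved in Sections \ref{sub:a}--\ref{sub:c}.
\end{enumerate}

\subsection{Witt groups}

\begin{theo}\label{theo:surj}
Let $F\colon\cC\to\cD$ be a form functor and a $1$-d\'evissage. If the duality of $\cC$ has finite amplitude, then $W^i(\cC)\to W^i(\cD)$ is surjective for all $i$.
\end{theo}

\begin{proof}
Fix $d$. Let $(S_n)$ be the following statement: every form functor that is an $n$-d\'evissage, and whose source has amplitude at most $d$, is surjective on all Witt groups. Proposition \ref{prop:large} gives $(S_{d+3})$. We show that $(S_{n+1})$ implies $(S_n)$ for $n\geq1$.

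Let $F$ be as in $(S_n)$, and form the tower \eqref{eq:tower}. By Lemma \ref{lem:kernel}, each $\Delta\colon\cC_j\to\cK(G_j)$ is an $(n+1)$-d\'evissage, and its source has amplitude at most $d$. So it is surjective on Witt groups by $(S_{n+1})$. By Proposition \ref{prop:step}(3), each map $W^i(\cC_j)\to W^i(\cC_{j+1})$ is surjective. By Proposition \ref{prop:tower}, every class in $W^i(\cD)$ comes from some $W^i(\cC_l)$, and hence from $W^i(\cC)$.
\end{proof}

\begin{theo}\label{theo:iso}
Under the same assumptions, $W^i(\cC)\to W^i(\cD)$ is an isomorphism for all $i$.
\end{theo}

\begin{proof}
Consider the category with duality
\[ \cM=\Ar(\cD)\times_{\cD^{[1]}}\cC^{[1]}, \]
formed with the cone functor and $F$. An object is a triangle $X\to Y\to Fz$ with $z\in\cC$, or equivalently a triple $(Y,z,Y\to Fz)$. Give $\cM$ the bounded $t$-structure in which $Y$ and $z$ are truncated simultaneously. The duality sends the pair $(Y,z)$ to $(DX,Dz[1])$. On the heart we have $X\in\cD^{[0,1]}$, so the duality has finite amplitude.

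The same construction for $\id_\cC$ gives $\Ar(\cC)$, which we equip with the corresponding $t$-structure. We obtain a diagram of form functors
\[ \xymatrix{ \cC\ar[r]\ar[d]_-{F} & \Ar(\cC)\ar[r]^-{\cone}\ar[d]^-{\widetilde F} & \cC^{[1]}\ar@{=}[d] \\ \cD\ar[r] & \cM\ar[r] & \cC^{[1]}. } \]
The projection $\cM\to\cC^{[1]}$ has the fully faithful left adjoint $z\mapsto(0,z,0)$, so it is a Verdier quotient. Its kernel $\cD$ consists of the objects $(Y,0,0)$ and is stable under truncation. By Lemma \ref{lem:loc}, both rows give long exact sequences of Witt groups.

The functor $\widetilde F$ is $t$-exact. It is fully faithful on hearts because $F$ is. An object $(Y,z,Y\to Fz)$ of $\cM^\hrt$ is an extension of $(Y,0,0)$ by $(0,z,0)$, and $Y$ is an iterated extension of objects of $F(\cC^\hrt)$. Hence $\widetilde F$ is a $1$-d\'evissage.

By Theorem \ref{theo:surj}, the group $W^i(\cM)$ is a quotient of $W^i(\Ar(\cC))$, which vanishes by Lemma \ref{lem:sod}. So the boundary maps from $W^{i-1}(\cC^{[1]})$ to $W^i(\cC)$ and to $W^i(\cD)$ are both isomorphisms. They are compatible with $F$, and the result follows.
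\end{proof}

\subsection{Grothendieck--Witt spectra}\label{sub:GW}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Remark \ref{rmk:dev} and Theorem \ref{theo:iso}, $F$ induces an equivalence on $L$. By Theorem \ref{theo:quoted}(1), it remains to show that it induces one on $K$. Barwick's theorem \cite{Ba} says that $K(\cC^\hrt)\simeq K(\cC)$ for every bounded $t$-structure. So it suffices to check the hypotheses of Quillen's theorem for $F(\cC^\hrt)\subset\cD^\hrt$, and only closure under subquotients is missing.

The subcategory $F(\cC^\hrt)$ is closed under kernels and cokernels of its own morphisms. Let $Y\subset Fx$, and choose a finite filtration $(Y_j)$ of $Y$ with quotients in $F(\cC^\hrt)$. Since $Fx/Y_{j+1}$ is the cokernel of $Y_{j+1}/Y_j\to Fx/Y_j$, induction shows that $Fx/Y$ lies in $F(\cC^\hrt)$. Then so does $Y$.
\end{proof}

\subsection{Gysin sequences}\label{sub:a}

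For a ring $R$ with involution, $\GW^{[i]}(R)$ refers to $\Perf(R)$ with $B(M,N)=\hom_{R\otimes R}(M\otimes N,R)$. Here tensor products are derived, and $R$ is an $R\otimes R$-module with involution as in \cite[Section 3]{C1}.

\begin{proof}[Proof of Corollary \ref{cor:main}\textnormal{(a)}]
Put $\bar R=R/t$. Regularity implies that the standard $t$-structures restrict to bounded ones on $\Perf(R)$ and $\Perf(\bar R)$, with the finitely presented modules as hearts. It also implies that both dualities have finite amplitude. Let $\mathcal T\subset\Perf(R)$ consist of the complexes whose cohomology is killed by a power of $t$. It is stable under truncation and under the duality.

The functor $\Perf(R)/\mathcal T\to\Perf(R[t^{-1}])$ is fully faithful, by the usual localization theorem for perfect complexes. It is essentially surjective, since every finitely presented $R[t^{-1}]$-module is the localization of a finitely presented $R$-module. By Lemma \ref{lem:loc}, the fibre of $\GW^{[i]}(R)\to\GW^{[i]}(R[t^{-1}])$ is therefore $\GW^{[i]}(\mathcal T)$.

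The exact sequence $0\to R\xrightarrow{t}R\to\bar R\to0$ of modules with involution gives a map $\bar R[-1]\to R$. Restriction of scalars and this map give a symmetric transformation
\[ \hom_{\bar R\otimes\bar R}(M\otimes N,\bar R[-1])\longrightarrow\hom_{R\otimes R}(M\otimes N,R). \]
The induced comparison of duals is an equivalence on the generator $\bar R$, since $\RHom_R(\bar R,R)\simeq\bar R[-1]$. So restriction of scalars is a form functor $\Perf(\bar R)^{[-1]}\to\mathcal T$. It is $t$-exact and fully faithful on hearts. A module $M\in\mathcal T^\hrt$ has the finite filtration $(t^jM)$, whose quotients are finitely presented $\bar R$-modules. Theorem \ref{theo:main} gives $\GW^{[i-1]}(\bar R)\simeq\GW^{[i]}(\mathcal T)$.
\end{proof}

\begin{remark}\label{rmk:graded}
The same proof applies to graded modules over a graded ring in which $t$ has degree $1$. With $M(j)_p=M_{p+j}$, the exact sequence becomes $0\to R\to R(1)\to\bar R(1)\to0$. So the duality on graded $\bar R$-modules takes values in $\bar R(1)[-1]$. In both cases the proof also gives the corresponding sequences for $K$ and $L$.
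\end{remark}

\subsection{Filtered rings}

Let $S=\bigoplus_{p\geq0}S_p$ be a graded ring with a degree preserving involution. Let $\Perf^{\gr}(S)$ be the thick subcategory of the derived category of graded modules generated by all the $S(j)$. Write $W^i_{\gr}(S,\ell)$ for its Witt groups with respect to the duality with values in $S(\ell)$.

\begin{lemma}\label{lem:weights}
Extension of scalars gives $W^i(S_0)\cong W^i_{\gr}(S,0)$, and $W^i_{\gr}(S,1)=0$.
\end{lemma}

\begin{proof}
Let $\cP_j$ be the thick subcategory generated by $S(j)$. Since $\hom(S(j),S(j'))=S_{j'-j}$, we have $\cP_j\simeq\Perf(S_0)$, and $\hom(\cP_j,\cP_{j'})=0$ for $j>j'$. So the $\cP_j$ form a semi-orthogonal decomposition. The duality sends $\cP_j$ to $\cP_{\ell-j}$.

Let $\ell\in\{0,1\}$ and let $X$ be a symmetric space for some shift of the duality. Take the triangle $T\to X\to X/T$ with $T\in\cP_{\geq1}$ and $X/T\in\cP_{\leq0}$. As $DT\in\cP_{\leq0}$, we have $B(T,T)=0$, and surgery gives $X_T\in\cP_{\leq0}$. By self-duality, $X_T$ also lies in $\cP_{\geq\ell}$. Hence $X_T=0$ if $\ell=1$, and $X_T\in\cP_0$ if $\ell=0$.

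Finally, $W^i(S_0)\to W^i_{\gr}(S,0)$ has a retraction, given by base change along $S\to S_0$ and forgetting the grading.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}\textnormal{(b)}]
Let $R=\bigoplus_pA_pt^p$ be the Rees ring, with the involution that fixes $t$. Then $R_0=A_0$ and $\bar R=R/t=\gr A$, and graded $R[t^{-1}]$-modules are the same as $A$-modules.

The ring $R$ is Noetherian because $\bar R$ is. Let $g$ be the global dimension of $\bar R$. The $(g+1)$-st syzygy $N$ of a finitely generated graded $R$-module has no $t$-torsion, and $N/tN$ is projective over $\bar R$. By the graded Nakayama lemma, $N$ is projective. So Remark \ref{rmk:graded} applies and gives an exact sequence
\[ W^{i-1}_{\gr}(\bar R,1)\longrightarrow W^i_{\gr}(R,0)\longrightarrow W^i(A)\longrightarrow W^{i}_{\gr}(\bar R,1). \]
By Lemma \ref{lem:weights}, the map $W^i(A_0)\to W^i(A)$ is an isomorphism.

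For $K$-theory we follow Quillen. The decompositions above identify both $K(\Perf^{\gr}(\bar R))$ and $K(\Perf^{\gr}(R))$ with $\bigoplus_{j\in\ZZ}K(A_0)$. The triangles $R(j-1)\to R(j)\to\bar R(j)$ show that the map between them is the identity minus the shift of the index. Its cone is $K(A_0)$, so $K(A_0)\simeq K(A)$. Now apply Theorem \ref{theo:quoted}(1).
\end{proof}

\subsection{Stacks}\label{sub:c}

By a dualizing complex on $X$ we mean an object of $D^b_{\mathrm{coh}}(X)$ whose pullback to a smooth affine atlas is a dualizing complex. The associated duality is $B(M,N)=\hom(M\otimes N,\omega)$.

\begin{proof}[Proof of Corollary \ref{cor:main}\textnormal{(c)}]
The complex $\iota^!\omega$ is dualizing on $Z$. It has finite injective dimension on an atlas, so its duality has finite amplitude. The lax symmetric monoidal structure of $\iota_*$ and the counit $\iota_*\iota^!\omega\to\omega$ give a symmetric transformation
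\[ \hom(M\otimes N,\iota^!\omega)\longrightarrow\hom(\iota_*M\otimes\iota_*N,\omega). \]
By Grothendieck duality for a closed immersion, this makes $\iota_*$ a form functor. It is $t$-exact and fully faithful on hearts. A coherent sheaf $M$ supported on $Z$ has the finite filtration $(\mathcal I^jM)$, where $\mathcal I$ is the ideal of $Z$. Theorem \ref{theo:main} applies.
\end{proof}

\begin{remark}
Finite amplitude is used in the two truncation lemmas of the appendix and to start the induction in Theorem \ref{theo:surj}. We do not know whether Theorem \ref{theo:main} holds without it.
\end{remark}

\appendix
\section{Truncation and duality}

Let $\cE$ be a stable category with a bounded $t$-structure and a duality such that $D(\cE^\hrt)\subset\cE^{[a,a+d]}$. The first lemma is a variant of the surgery argument of \cite[Proposition 1.3.1]{C3}.

\begin{lemma}\label{lem:trunc}
If $a\in\{0,1\}$, every class in $W^0(\cE)$ is represented by a symmetric space in $\cE^{[0,d+1]}$.
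\end{lemma}

\begin{proof}
Let $X$ be a symmetric space and put $T=\tau^{\leq-1}X$. By \eqref{eq:amp}, we have $DT\in\cE^{\geq1}$. So $B(T,T)$ and $Q(T)$ lie in degrees $\geq2$, and we may perform surgery on $T$. The result
\[ X_T=\fib(\tau^{\geq0}X\to DT) \]
lies in $\cE^{\geq0}$. Since $X_T\simeq DX_T$, it also lies in $\cE^{\leq d+1}$, again by \eqref{eq:amp}.
\end{proof}

Boundedness arguments of the following kind are also used in \cite{CHN}.

\begin{lemma}\label{lem:loc}
Let $\cK\subset\cE$ be a thick subcategory that is stable under the duality and under truncation. Then $\GW^{[i]}$ and $L$ send $\cK\to\cE\to\cE/\cK$ to homotopy fibrations. In particular, there is a long exact sequence
\[ \cdots\to W^i(\cK)\to W^i(\cE)\to W^i(\cE/\cK)\to W^{i+1}(\cK)\to\cdots. \]
\end{lemma}

\begin{proof}
We verify the hypothesis of Theorem \ref{theo:quoted}(3). Let $e\in\cE^{\leq c}$. For a morphism $e\to k$ with $k\in\cK$, put $e_k=\fib(e\to k)$. By \cite[Theorem I.3.3]{NS},
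\[ (p_!Q_\cE)(pe)=\colim_kB(e_k,e_k)^{hC_2},\qquad B_{\cE/\cK}(pe,pe)=\colim_kB(e_k,e_k), \]
where the colimits run over the filtered category $(\cK_{e/})^\op$. For the second formula, compute $\hom_{\cE/\cK}(pe,pDe)$ as a colimit over pairs $(k,k')$ and restrict to the diagonal.

The truncation $\tau^{\leq c}$ is right adjoint to the inclusion $(\cK^{\leq c})_{e/}\subset\cK_{e/}$. So both colimits may be taken over those $k$ that lie in $\cK^{\leq c}$. For these, $e_k\in\cE^{\leq c+1}$, and $De_k\in\cE^{\geq a-c-1}$ by \eqref{eq:amp}. The spectra $B(e_k,e_k)$ thus all lie in degrees $\geq a-2c-2$, and $(-)^{hC_2}$ commutes with their colimit. Hence $p_!Q_\cE\simeq Q_{\cE/\cK}$.
\end{proof}

\end{document}
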